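\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\curl}{\nabla\times}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Global reconstruction of anisotropic admittivities from a minimal number of internal magnetic fields}
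\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a complex symmetric tensor $\gamma=\sigma+\ii\omega\varepsilon$ in the three-dimensional Maxwell system from internal magnetic fields at one frequency. For every smooth $\gamma$, four fields generated by an open and dense set of boundary conditions determine $\gamma$ in the whole domain, with Lipschitz stability in Sobolev norms and a loss of two derivatives. Neither the number of fields nor the loss can be reduced in this statement. Five generic fields give a pointwise formula and stability in uniform norms. When the boundary conditions are known, three generic fields determine every real-analytic tensor and a generic smooth tensor, among all bounded measurable ones. Two fields never do.
\end{abstract}

\section{Introduction}

Magnetic resonance gives access to magnetic fields inside a conducting body. Several hybrid imaging methods use these fields to recover the admittivity $\gamma=\sigma+\ii\omega\varepsilon$, where $\sigma$ is the conductivity and $\varepsilon$ the permittivity. See \cite{Seo} for scalar admittivities and \cite{BGM} for anisotropic conductivities at zero frequency.

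The anisotropic Maxwell problem was treated by Guo and Bal \cite{GB}. They reconstruct $\gamma$ algebraically, with a loss of two derivatives, wherever the fields satisfy two rank hypotheses. They verify these hypotheses with six fields, globally for $\gamma$ near a constant tensor and locally for more general $\gamma$. They also use six fields for a global reconstruction of scalar admittivities. The planar problem is considered in \cite{GB2}.

Rank conditions of this kind can be enforced locally by Runge approximation \cite{BU}. Alberti and Capdeboscq \cite{AC} combined this with the projection argument of Greene and Wu \cite{GW} and obtained open dense sets of boundary conditions that work globally. Their results concern real scalar equations, and they mention Maxwell's equations as a natural extension. Random boundary values and multiple frequencies are used for similar purposes in \cite{Arandom} and \cite{Amulti}. Another line of work derives stability from the ellipticity of an overdetermined linearized system \cite{KS,Bal,BGM2,BZ}.

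In this paper we remove the hypotheses from the main theorem of \cite{GB} for generic boundary conditions, and we find how many fields are needed. We use both of the above ideas. The starting point is an identity that attaches one algebraic equation for $\gamma^{-1}$ to each triple of fields. Four fields give too few of these equations to solve for $\gamma^{-1}$. They do, however, control the one direction in which the differential equations for $\gamma^{-1}$ fail to be elliptic.

Let $X\subset\R^3$ be a bounded connected open set with smooth boundary and outward unit normal $\nu$. Fix $\omega,\mu_0>0$ and put $\kappa=\ii\omega\mu_0$. A tensor $\gamma=\sigma+\ii\omega\varepsilon$ is \emph{admissible} if $\sigma$ and $\varepsilon$ are real symmetric, bounded, measurable and uniformly positive definite. The fields satisfy
\begin{equation}\label{maxwell}
\curl E=-\kappa H,\qquad \curl H=\gamma E\qquad\text{in }X,
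\end{equation}
with the boundary condition
\begin{equation}\label{bc}
\nu\times E|_{\partial X}=f.
\end{equation}
The measurements are the fields $H_1,\dots,H_J$ in $X$ generated by $f_1,\dots,f_J$.

\section{Statements of the main results}

Let $\cS$ be the space of complex symmetric $3\times3$ matrices, with $A:B=\tr(AB)$. Dot and cross products are complex bilinear. We write $\cA$ for the set of admissible tensors in $C^\infty(\overline X;\cS)$ and $\cF$ for the space of smooth complex tangential fields on $\partial X$. Both carry the $C^\infty$ topology and are Baire spaces. A set is \emph{residual} if it contains a dense $G_\delta$.

Since $\sigma>0$, problem \eqref{maxwell}--\eqref{bc} is uniquely solvable in $H(\mathrm{curl})$ by the Lax--Milgram lemma. For $(\gamma,f)\in\cA\times\cF$, standard div--curl regularity shows that the solution belongs to $C^\infty(\overline X)$ and depends smoothly on $(\gamma,f)$. Likewise, if $\curl E=-\kappa H$, $\curl H=\gamma E+K$ and $\nu\times E=0$, then
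\begin{equation}\label{forward}
\|E\|_{H^m(X)}+\|H\|_{H^{m+1}(X)}\le C_m\|K\|_{H^m(X)},\qquad m\ge0.
\end{equation}

\subsection{Main hypotheses}

The following conditions organize the proofs. None of them is assumed in the theorems, because we show that they hold generically.

Let $Y_j=\curl H_j=\gamma E_j$, and let $[U,V]=(U\cdot\nabla)V-(V\cdot\nabla)U$ be the Lie bracket. The matrices
\begin{equation}\label{Q}
Q_{ijk}=\big(Y_i\otimes[Y_j,Y_k]+Y_j\otimes[Y_k,Y_i]+Y_k\otimes[Y_i,Y_j]\big)^{sym}
\end{equation}
are obtained from two derivatives of the data. Here $A^{sym}=(A+A^T)/2$. The expression \eqref{Q} is trilinear over $\Cm$ and alternating in the three fields. We also introduce the compact set
\[
\cK=\{(x,\zeta):x\in X,\ \zeta\in\R^3,\ |\zeta|=1\}\cup
\{(x,\zeta):x\in\partial X,\ \zeta\in T_x\partial X+\Cm\nu(x),\ |\zeta|=1\},
\]
where $T_x\partial X$ is the real tangent plane. Both pieces of $\cK$ have real dimension five.

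\begin{hypothesis}\label{H1}
The vectors $Y_1(x),\dots,Y_J(x)$ span $\Cm^3$ for every $x\in\overline X$.
\end{hypothesis}

\begin{hypothesis}\label{H2}
For every $(x,\zeta)\in\cK$, at least one of the numbers $\zeta\cdot Q_{ijk}(x)\zeta$ is nonzero.
\end{hypothesis}

\begin{hypothesis}\label{H3}
The matrices $Q_{ijk}(x)$ span $\cS$ for every $x\in\overline X$.
\end{hypothesis}

\subsection{Uniqueness and stability results}

In the first two theorems, $\gamma'$ is any admissible tensor and $(E_j',H_j')$ are any $H(\mathrm{curl})$ solutions of \eqref{maxwell} for $\gamma'$. They are subject to no boundary condition and no rank condition. For the stability estimates, $s\ge0$ is an integer and we assume
\begin{equation}\label{apriori}
\|\gamma'\|_{W^{s+1,\infty}(X)}+\|\gamma'^{-1}\|_{W^{s+1,\infty}(X)}\le M.
\end{equation}

\begin{theorem}[Four fields]\label{four}
For every $\gamma\in\cA$ there is an open dense set of $f=(f_1,\dots,f_4)\in\cF^4$ with the following properties. If $H_j'=H_j$ for $1\le j\le4$, then $\gamma'=\gamma$ almost everywhere. Under \eqref{apriori},
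\begin{equation}\label{stab}
\|\gamma-\gamma'\|_{H^s(X)}\le C\sum_{j}\|H_j-H_j'\|_{H^{s+2}(X)},
\end{equation}
where $C=C(\gamma,f,s,M)$.
\end{theorem}

One more field gives an explicit formula, and the estimate in the norms used in \cite{GB}.

\begin{theorem}[Five fields]\label{five}
For every $\gamma\in\cA$ there is an open dense set of $f\in\cF^5$ for which $\gamma$ is given at every point of $\overline X$ by formula \eqref{formula} below. Under \eqref{apriori},
\[
\|\gamma-\gamma'\|_{W^{s,\infty}(X)}\le C\sum_{j=1}^5\|H_j-H_j'\|_{W^{s+2,\infty}(X)}.
\]
\end{theorem}

We next make use of the applied boundary conditions. We say that $f\in\cF^J$ \emph{determines} $\gamma$ if $\gamma$ is the only admissible tensor that produces the fields $H_1,\dots,H_J$ from $f_1,\dots,f_J$. The competing tensors are merely measurable.

\begin{theorem}[Three fields]\label{three}
If $\gamma\in\cA$ is real-analytic near $\overline X$, then a residual set of $f\in\cF^3$ determines $\gamma$. Moreover, the pairs $(\gamma,f)$ such that $f$ determines $\gamma$ form a residual subset of $\cA\times\cF^3$. In particular, a generic triple, chosen independently of the medium, determines a residual set of smooth tensors.
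\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $\gamma\in\cA$ and let $s\ge0$ be an integer. The following statements hold even if $\gamma'$ is restricted to an arbitrarily small neighborhood of $\gamma$ in $\cA$.
\begin{enumerate}
\item[(i)] No $f\in\cF^2$ determines $\gamma$.
\item[(ii)] For any $J$ and any $f\in\cF^J$, estimate \eqref{stab} is false when $H^{s+2}$ is replaced by $H^r$ with $r<s+2$, even if both media have the same boundary conditions.
\item[(iii)] For $J=3$, estimate \eqref{stab} is false whenever $\det(Y_1,Y_2,Y_3)$ does not vanish identically on $\partial X$. This is an open dense set of triples. For a nonempty open set of triples, it is false even if both media have the same boundary conditions.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus the least number of fields is four for generic stability and three for generic uniqueness. We do not decide whether \emph{every} smooth tensor is determined by some triple, or whether five is optimal in uniform norms. The open dense sets in Theorems \ref{four} and \ref{five} depend on $\gamma$ and are not constructed explicitly.
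\end{remark}

\paragraph{Outline.} Sections \ref{s:prelim} and \ref{s:alg} derive the equations for $\gamma^{-1}$ and the estimates that follow from the hypotheses. Section \ref{s:runge} constructs solutions with prescribed Taylor coefficients, and Section \ref{s:hyp} uses them to fulfill the hypotheses and prove Theorem \ref{five}. Theorems \ref{four}, \ref{three} and \ref{sharp} are proved in Sections \ref{s:four}, \ref{s:three} and \ref{s:sharp}.

\section{Reconstruction approaches}

\subsection{Preliminary}\label{s:prelim}

A vector field acts on functions by $Y\phi=Y\cdot\nabla\phi$. For an $\cS$-valued function $B$, set
\[
\cC B=\big(\curl(BY_j)\big)_{1\le j\le J}.
\]
By \eqref{maxwell}, the unknown $\gamma^{-1}$ solves the linear system $\cC\gamma^{-1}=(-\kappa H_j)_j$. For $B=\gamma'^{-1}-\gamma^{-1}$ we have
\begin{equation}\label{error}
\gamma-\gamma'=\gamma B\gamma',\qquad
\curl(BY_j)=\kappa(H_j-H_j')+\curl\big(\gamma'^{-1}\curl(H_j-H_j')\big).
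\end{equation}

\begin{lemma}\label{l:identity}
For every $\cS$-valued distribution $B$,
\begin{equation}\label{identity}
Q_{ijk}:B=-\sum_{\mathrm{cyc}}(Y_j\times Y_k)\cdot\curl(BY_i),
\end{equation}
where the sum runs over the cyclic permutations of $(i,j,k)$.
\end{lemma}

\begin{proof}
Put $b_{ij}=Y_i\cdot BY_j$. The formula for the exterior derivative of a one-form gives
\[
(Y_j\times Y_k)\cdot\curl(BY_i)=Y_jb_{ik}-Y_kb_{ij}-BY_i\cdot[Y_j,Y_k].
\]
Since $b_{ij}=b_{ji}$, the derivatives of the $b_{ij}$ cancel in the cyclic sum.
\end{proof}

Three fields also give an equation of second order. Write
\[
p(x,\xi)=\xi\cdot Q_{123}(x)\xi,\qquad
\Lambda_1=[Y_2,Y_3],\quad\Lambda_2=[Y_3,Y_1],\quad\Lambda_3=[Y_1,Y_2].
\]

\begin{lemma}\label{l:second}
Suppose that $BY_j=\nabla\phi_j$ for $j=1,2,3$ in an open set. Then
\begin{equation}\label{second}
\sum_{k=1}^3\Lambda_kY_k\phi_l+\sum_{k=1}^3[Y_l,\Lambda_k]\phi_k=0,\qquad l=1,2,3.
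\end{equation}
This system has the scalar principal part $p(x,\partial)$. Where $\det(Y_1,Y_2,Y_3)\ne0$, we also have $p(x,\partial)B=P_1B$, with $P_1$ a first-order operator depending only on $Y_1,Y_2,Y_3$.
\end{lemma}

\begin{proof}
The symmetry of $B$ gives $Y_l\phi_k=Y_k\phi_l$, and \eqref{identity} gives $\sum_k\Lambda_k\phi_k=0$. Applying $Y_l$ to the latter equation and commuting yields \eqref{second}. This system has no zero-order terms. Its gradient therefore expresses $(p(x,\partial)B)Y_l$ linearly in terms of $B$ and $\nabla B$, which proves the last assertion.
\end{proof}

\subsection{Reconstruction algorithms}\label{s:alg}

Taking $B=\gamma^{-1}$ in \eqref{identity}, we obtain
\begin{equation}\label{algebraic}
Q_{ijk}:\gamma^{-1}=g_{ijk},\qquad g_{ijk}=\kappa\sum_{\mathrm{cyc}}(Y_j\times Y_k)\cdot H_i .
\end{equation}
These relations contain those of \cite{GB}, which come from differentiating the expansion of an additional field in the basis $Y_1,Y_2,Y_3$. The relation attached to the basis itself is not used there.

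Under Hypothesis \ref{H3}, the map $\mathcal G B=\sum_{i<j<k}(Q_{ijk}:B)\overline{Q_{ijk}}$ is Hermitian and positive definite on $\cS$ at each point. Hence
\begin{equation}\label{formula}
\gamma^{-1}=\mathcal G^{-1}\sum_{i<j<k}g_{ijk}\overline{Q_{ijk}}.
\end{equation}
Inverting \eqref{identity} in the same way gives
\begin{equation}\label{sup}
\|B\|_{W^{s,\infty}(X)}\le C\|\cC B\|_{W^{s,\infty}(X)}.
\end{equation}

For $J=4$, \eqref{algebraic} consists of four equations in six unknowns. The operator $\cC$ is not elliptic either, since its symbol at $\zeta$ annihilates $\zeta\otimes\zeta$. We combine the two in the first-order operator
\[
\cD B=\Big(\cC B,\ \big(\nabla(Q_{ijk}:B)\big)_{i<j<k}\Big).
\]
Let $H^{-1}(X)$ be the dual of $H^1_0(X)$. By \eqref{identity}, $\cD$ and $\cC$ have the same kernel, and
\begin{equation}\label{DC}
\|\partial^\alpha\cD B\|_{H^{-1}(X)}\le C\|\cC B\|_{H^{|\alpha|}(X)}.
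\end{equation}
The next estimate requires no boundary condition on $B$. Inequalities of this type go back to Aronszajn \cite{Aron} and Ne\v cas \cite{Necas}; we include a proof.

\begin{proposition}\label{p:coercive}
Under Hypotheses \ref{H1} and \ref{H2}, every $B\in L^2(X;\cS)$ satisfies
\begin{equation}\label{coercive}
\|B\|_{L^2(X)}\le C\big(\|\cD B\|_{H^{-1}(X)}+\|B\|_{H^{-1}(X)}\big).
\end{equation}
Solutions of $\cD B=0$ are smooth in $X$.
\end{proposition}

\begin{proof}
Suppose that the principal symbol of $\cD$ at $(x,\zeta)\in\cK$ annihilates $B\in\cS$. Then $\zeta\times BY_j=0$ and $Q_{ijk}:B=0$ for all indices. By Hypothesis \ref{H1} the range of $B$ lies in $\Cm\zeta$, so $B=c\,\zeta\otimes\zeta$ by symmetry. Hypothesis \ref{H2} gives $c=0$. Thus the symbol is injective on $\cK$. In particular $\cD^*\cD$ is elliptic, which gives the smoothness.

To prove \eqref{coercive}, we use a partition of unity, flatten the boundary and freeze the coefficients. For $B$ supported in a ball of radius $r$, the errors in $H^{-1}$ are bounded by $Cr\|B\|_{L^2}+C_r\|B\|_{H^{-1}}$. It is therefore enough to treat a homogeneous operator $\cD_0$ with constant coefficients. In $\R^3$ the estimate follows from Plancherel's theorem.

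In the half-space $\{t=x_3>0\}$, the tangential Fourier transform turns $\cD_0$ into
\[
a(\xi')=A_3\partial_t+\ii(\xi_1A_1+\xi_2A_2).
\]
Here $A_3$ is injective, and so is $zA_3+\xi_1A_1+\xi_2A_2$ for all $z\in\Cm$ and all real $\xi'\ne0$. On an interval $I$ of length one we have the elementary inequality
\begin{equation}\label{oneD}
\|b\|_{L^2(I)}\le C\big(\|b'\|_{H^{-1}(I)}+\|b\|_{H^{-1}(I)}\big)
\le C'\big(\|a(\xi')b\|_{H^{-1}(I)}+\|b\|_{H^{-1}(I)}\big)
\end{equation}
for $|\xi'|\le1$.

Let $|\xi'|=1$. The kernel of $a(\xi')$ on $I$ is finite-dimensional and invariant under $\partial_t$. If it were nonzero, it would contain an exponential $e^{\ii zt}b_0$ with $b_0\neq0$, contrary to the injectivity of the symbol. Since $L^2(I)$ embeds compactly in $H^{-1}(I)$, the last term in \eqref{oneD} can be dropped, uniformly on $|\xi'|=1$. We sum the squared estimates over $I=(n,n+1)$, $n\ge0$, and rescale $t$. For all $\xi'\ne0$, this gives
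\[
a(\xi')b=g_0+\partial_tg_1\quad\Longrightarrow\quad
\|b\|_{L^2(\R_+)}\le C\big(|\xi'|^{-1}\|g_0\|_{L^2(\R_+)}+\|g_1\|_{L^2(\R_+)}\big).
\]

Now write $\cD_0B=F_0+\sum_a\partial_aF_a$ with $\sum_{a=0}^3\|F_a\|_{L^2}\le C\|\cD_0B\|_{H^{-1}}$. Use the last estimate for $|\xi'|\ge1$, and use \eqref{oneD}, summed over the intervals, for $|\xi'|\le1$. Integration in $\xi'$ proves \eqref{coercive} in the half-space.
\end{proof}

\subsection{Runge approximation of Taylor coefficients}\label{s:runge}

Choose concentric balls with $\overline X\subset\Omega'\Subset\Omega$, and extend $\gamma\in\cA$ to a smooth admissible tensor on $\overline\Omega$. If $\gamma$ is analytic near $\overline X$, we keep it so. Let
\[
LE=\curl\curl E+\kappa\gamma E.
\]
For $F\in C_c^\infty(\Omega)$, let $GF$ solve $LE=F$ in $\Omega$ with $\nu\times E=0$ on $\partial\Omega$.

\subsubsection{Unique continuation property}

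A solution of $LE=0$ in a connected open set that vanishes on a nonempty open subset vanishes identically; compare \cite{GB}. We recall the reason, using a reduction as in \cite{NW}.

We have $\Delta H=-\curl(\gamma E)$. If we differentiate $\dv(\gamma E)=0$ and use $\curl E=-\kappa H$, we find that $\sum_{a,b}\gamma_{ab}\partial_a\partial_bE_k$ is a first-order expression in $(E,H)$. So $(E,H)$ solves an elliptic system with diagonal principal part. In particular, distributional solutions are smooth, and they are analytic where $\gamma$ is.

For linearly independent real $\xi,N$, the polynomial $z\mapsto(\xi+zN)\cdot\gamma(\xi+zN)$ has one root in each open half-plane, as one sees by deforming $\gamma$ linearly to the identity. Its roots are thus simple. H\"ormander's Carleman estimate
\[
\tau^3\|e^{\tau\varphi}u\|_{L^2}^2+\tau\|e^{\tau\varphi}\nabla u\|_{L^2}^2\le C\|e^{\tau\varphi}Pu\|_{L^2}^2
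\]
for elliptic second-order operators $P$ with simple roots \cite[Ch.~VIII]{H63} therefore applies to both principal parts. It holds for compactly supported $u$ and large $\tau$, with the common weight $\varphi=e^{\lambda\psi}$, where $d\psi\ne0$ and $\lambda$ is large. The first-order coupling is absorbed, and unique continuation follows.

\subsubsection{Solutions with prescribed leading term}

When working at a point $x_0$, we take it as the origin and write $\gamma_0=\gamma(x_0)$. Let $\cZ_n(x_0)$ be the space of homogeneous polynomial fields $Z$ of degree $n$ such that
\[
\dv Z=0,\qquad \curl\curl(\gamma_0^{-1}Z)=0.
\]
Thus $\cZ_0=\Cm^3$, and $\cZ_1$ consists of the fields $Mx$ with $\tr M=0$. The next lemma uses the duality argument of Lax \cite{Lax}.

\begin{lemma}\label{l:jets}
There is a finite-dimensional space $V$ of fields $Y=\gamma E$, with $LE=0$ in $\Omega'$, that has the following property. For all $x_0\in\overline X$, $0\le n\le3$ and $Z\in\cZ_n(x_0)$, some $Y\in V$ satisfies $Y=Z+O(|x|^{n+1})$.
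\end{lemma}

\begin{proof}
We first construct formal solutions. On homogeneous polynomial fields of degree $n$, the map
\begin{equation}\label{onto}
E\mapsto\big(\curl\curl E,\ \dv(\gamma_0E)\big)
\end{equation}
is onto the pairs $(F,g)$ of degrees $n-2$ and $n-1$ with $\dv F=0$. Indeed, such an $F$ is the curl of a divergence-free polynomial field, hence a double curl. The second component is then adjusted by adding a gradient, since $\dv\gamma_0\nabla$ is onto on homogeneous polynomials.

Suppose that $LE=O(|x|^{m-1})$ and $\dv(\gamma E)=O(|x|^m)$. This holds for $E=\gamma_0^{-1}Z$ and $m=n$. The term of degree $m-1$ in $LE$ is divergence-free, because $\dv LE=\kappa\dv(\gamma E)$. By \eqref{onto}, a correction of degree $m+1$ improves both orders of vanishing by one. So $\gamma_0^{-1}Z$ is the leading term of a formal power series solution. Conversely, the leading term of any formal solution is of this form. The $3$-jets of formal solutions therefore form a space of dimension $\sum_{n\le3}\dim\cZ_n(x_0)$. By the surjectivity of \eqref{onto}, this number does not depend on $x_0$.

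Next, let $T$ be a linear functional on $3$-jets at $x_0\in\Omega'$ that annihilates all solutions in $\Omega'$. Define a distribution $W$ in $\Omega$ by $\langle W,F\rangle=T(GF)$. Since $L$ equals its formal transpose, $LW=T$. If $F$ is supported outside $\overline{\Omega'}$, then $GF$ is a solution in $\Omega'$. Hence $W=0$ in $\Omega\setminus\overline{\Omega'}$, and unique continuation gives $\supp W\subset\{x_0\}$. It follows that $T(E)=\langle W,LE\rangle=0$ for every formal solution $E$.

Every formal $3$-jet is thus attained by a solution in $\Omega'$. Finitely many solutions span these jets at $x_0$. They also span them at nearby points, because the dimension is constant. A finite cover of $\overline X$ gives $V$.
\end{proof}

\subsection{Fulfilling the hypotheses}\label{s:hyp}

Given $f\in\cF^J$, we perturb the fields to $Y_j+v_j$ with $v=(v_j)\in V^J$. Small $v$ correspond to small changes of $f$. We use the following standard fact.

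\begin{lemma}\label{l:sard}
Let $\Theta$ be a manifold of real dimension $d$, and let $\Phi$ be a smooth vector-valued function on an open subset of $\Theta\times V^J$. Suppose that $\partial_v\Phi$ has real rank greater than $d$ at every zero of $\Phi$. Then $\Phi(\cdot,v)$ has no zero for almost every $v$.
\end{lemma}

\begin{proof}
The zero set is covered by countably many submanifolds of codimension $d+1$. Their dimension is less than $\dim_\R V^J$, so their projections to $V^J$ have measure zero.
\end{proof}

When $x$ ranges over $\overline X$, we apply the lemma to $X$ and $\partial X$ separately. Projective parameters are treated in affine charts.

At a fixed point, $Q_{ijk}$ is linear in the Jacobian matrices $M_j=DY_j$. By Lemma \ref{l:jets}, these can be varied by arbitrary traceless matrices without changing the values of the $Y_j$.

\begin{lemma}\label{l:rank}
Fix values $Y_1,\dots,Y_J$ that span $\Cm^3$, and let $0\ne B\in\cS$. On traceless matrices, the map $(M_j)_j\mapsto(Q_{ijk}:B)_{i<j<k}$ has complex rank at least
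\[
1+3(J-3)\quad\text{if }\operatorname{rank}B\ge2,\qquad\quad
1+2(J-3)\quad\text{if }\operatorname{rank}B=1.
\]
In particular, if $Y_1,Y_2,Y_3$ is a basis, then $(M_1,M_2,M_3)\mapsto Q_{123}$ is onto $\cS$.
\end{lemma}

\begin{proof}
The part of $Q_{ijm}:B$ that contains $M_m$ is
\begin{equation}\label{part}
Y_i\cdot\big(BM_m-(BM_m)^T\big)Y_j .
\end{equation}
The map $M\mapsto BM-(BM)^T$ annihilates the identity, so restricting it to traceless matrices does not change its range. An antisymmetric matrix $A$ annihilates this range exactly when $AB=0$. A nonzero antisymmetric matrix has a one-dimensional kernel, which determines it up to a factor. The map therefore has rank $3$ if $\operatorname{rank}B\ge2$, and rank $2$ if $\operatorname{rank}B=1$.

A constant invertible recombination of the fields acts invertibly on the family $(Q_{ijk})$. We may thus assume that $Y_1,Y_2,Y_3$ is a basis and that $Y_m=0$ at the given point for $m\ge4$. For each such $m$, the three numbers $Q_{ijm}:B$ with $i<j\le3$ equal \eqref{part}. They depend only on $M_m$ and contribute rank $3$ or $2$. Finally, $Q_{123}:B$ depends only on $M_1,M_2,M_3$. It is a nonzero functional, since \eqref{part} is a nonzero functional of $M_m$ for at least one pair $i<j\le3$.
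\end{proof}

\begin{proposition}\label{p:generic}
Let $\gamma\in\cA$. Hypotheses \ref{H1} and \ref{H2} hold on an open dense subset of $\cF^4$, and Hypothesis \ref{H3} holds on an open dense subset of $\cF^5$.
\end{proposition}

\begin{proof}
Openness follows from compactness. For density we apply Lemma \ref{l:sard}.

Hypothesis \ref{H1} fails when $\zeta\cdot Y_j(x)=0$ for all $j$, for some $(x,[\zeta])\in\overline X\times\Cm\mathbb P^2$. Here $d\le7$ and the real rank is $2J\ge8$. In the rest of the proof we restrict to the open set of $(x,v)$ at which the fields span $\Cm^3$.

Let $J=4$. Hypothesis \ref{H2} fails when all $Q_{ijk}(x):(\zeta\otimes\zeta)$ vanish at a point of $\cK$. Here $d=5$, and Lemma \ref{l:rank} gives real rank at least $6$.

Let $J=5$. Hypothesis \ref{H3} fails when all $Q_{ijk}(x):B$ vanish for some $x$ and some $[B]\in\mathbb P(\cS)$. If $\operatorname{rank}B\ge2$, then $d\le3+10$ and the real rank is at least $14$. If $B=\zeta\otimes\zeta$, then $d\le3+4$ and the real rank is at least $10$.
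\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
Combine Proposition \ref{p:generic} with \eqref{formula}, \eqref{sup} and \eqref{error}.
\end{proof}

\subsection{Global reconstructions from four fields}\label{s:four}

Proposition \ref{p:coercive} leaves a finite-dimensional kernel. We remove it by finding further algebraic equations, which involve third derivatives of $Y_4$.

\begin{lemma}\label{l:local}
Fix $\gamma\in\cA$ and $x_0\in X$. For an open dense set of $f\in\cF^4$, every smooth solution of $\cC B=0$ near $x_0$ satisfies $B(x_0)=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: conditions on first derivatives.} We require the following at $x_0$:
\begin{enumerate}
\item[(a)] $Y_1,Y_2,Y_3$ is a basis, and the four matrices $Q_{ijk}$ are linearly independent;
\item[(b)] the only totally symmetric $3$-tensor whose slices $T_1,T_2,T_3\in\cS$ satisfy $Q_{ijk}:T_a=0$ for all indices is zero;
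\item[(c)] $Q_{123}$ is a multiple of neither the identity nor $\gamma_0$.
\end{enumerate}
These conditions define a Zariski open set of $1$-jets. To see that it is nonempty, take $Y_j=e_j$ for $j\le3$, $Y_4=0$ and $M_4=\operatorname{diag}(1,0,-1)$. By Lemma \ref{l:rank}, we can make $Q_{123}$ an invertible diagonal matrix satisfying (c). By \eqref{part}, the equations $Q_{ij4}:B=0$ say that $B$ is diagonal, so (a) holds. A totally symmetric tensor with diagonal slices has only the entries $T_{aaa}$, and these vanish if $Q_{123}:T_a=0$. This gives (b). By Lemma \ref{l:jets}, conditions (a)--(c) hold for an open dense set of $f$.

\emph{Step 2: additional equations.} Assume (a)--(c), and let $\cC B=0$. By \eqref{identity}, $B(x_0)$ belongs to the two-dimensional space
\[
\cS_0=\{B_0\in\cS: Q_{ijk}(x_0):B_0=0\text{ for all }i,j,k\}.
\]
Regard $\cD B(x_0)=0$ as a linear system for $T_a=\partial_aB(x_0)$. In its homogeneous part, the curl equations say that $T$ is totally symmetric, and the others say that $Q_{ijk}:T_a=0$. By (b), we can solve for $T$:
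\begin{equation}\label{Gamma}
\partial_aB(x_0)=\Gamma_aB(x_0).
\end{equation}
If we use the least-squares left inverse, the linear maps $\Gamma_a$ depend continuously on the $2$-jets of the fields, and on nothing else.

Apply $p(x,\partial)$ to the three equations $Q_{ij4}:B=0$, $i<j\le3$. Second derivatives of $B$ occur only through $p(x,\partial)B$, which equals $P_1B$ by Lemma \ref{l:second}. After substituting \eqref{Gamma}, we obtain
\[
\cR B(x_0)=0,
\]
where $\cR:\cS_0\to\Cm^3$ is linear and depends continuously on $f$. Injectivity of $\cR$ is an open condition. It remains to show that it is dense.

Third derivatives of $Y_4$ enter $\cR$ only through the terms $(p(x,\partial)Q_{ij4}):B$. Add to $Y_4$ a field $t(Z+O(|x|^4))\in V$ with $Z\in\cZ_3(x_0)$. This leaves $\cS_0$, $\Gamma_a$ and $P_1$ unchanged. By \eqref{part}, it changes the $(i,j)$ component of $\cR B_0$ by
\[
t\,(Y_j\times Y_i)(x_0)\cdot\cR_ZB_0,\qquad\text{where }\ \cR_ZB_0=p(x_0,\partial)\curl(B_0Z)\in\Cm^3.
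\]
The three vectors $Y_j\times Y_i$ form a basis. So if $\cR_Z$ is injective on $\cS_0$, the perturbed map $\cR$ is injective for all but finitely many $t$.

\emph{Step 3: choice of $Z$.} Fix $0\ne B_0\in\cS$. We claim that $Z\mapsto\cR_ZB_0$ has rank at least two. The field $Z=(\zeta\cdot x)^3\gamma_0\eta$ lies in $\cZ_3(x_0)$ provided that
\begin{equation}\label{modes}
\zeta\cdot\gamma_0\eta=0,\qquad\zeta\times(\zeta\times\eta)=0.
\end{equation}
In that case
\begin{equation}\label{RZ}
\cR_ZB_0=6\,p(x_0,\zeta)\ \zeta\times B_0\gamma_0\eta.
\end{equation}

Suppose first that $B_0\gamma_0$ is not scalar. Take $[\zeta]$ on the nonsingular conic $\zeta\cdot\gamma_0\zeta=0$, and $\eta=\zeta$. The eigenvectors of $B_0\gamma_0$ lie in finitely many projective lines. Hence $\zeta\times B_0\gamma_0\eta\ne0$ at all but finitely many points of the conic.

Suppose next that $B_0\gamma_0$ is a nonzero scalar. Take $[\zeta]$ on the conic $\zeta\cdot\zeta=0$. If $\gamma_0$ is scalar, choose $\eta\notin\Cm\zeta$ with $\eta\cdot\zeta=0$. Otherwise choose $\eta=\zeta\times\gamma_0\zeta$, so that $\zeta\times\eta=(\zeta\cdot\gamma_0\zeta)\zeta$. Then \eqref{modes} holds, and again $\zeta\times B_0\gamma_0\eta\ne0$ with finitely many exceptions.

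By (c), $p(x_0,\cdot)$ has finitely many zeros on either conic. So \eqref{RZ} is nonzero, and orthogonal to $\zeta$, for infinitely many points $[\zeta]$ of a nonsingular conic. These points do not lie on one projective line, so the vectors \eqref{RZ} are not all parallel. This proves the claim.

The algebraic set $\{(Z,[B_0])\in\cZ_3\times\mathbb P(\cS_0):\cR_ZB_0=0\}$ therefore has complex dimension at most $(\dim\cZ_3-2)+1$. It cannot project onto $\cZ_3$. Any $Z$ outside its projection makes $\cR_Z$ injective on $\cS_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Consider the set of $f\in\cF^4$ for which there is a constant $C$ such that
\begin{equation}\label{inj}
\|B\|_{L^2(X)}\le C\|\cD B\|_{H^{-1}(X)},\qquad B\in L^2(X;\cS).
\end{equation}
This set is open, because $\cD:L^2\to H^{-1}$ depends continuously on $f$ in operator norm.

By Baire's theorem, a dense set of $f$ satisfies Hypotheses \ref{H1} and \ref{H2} together with the conclusion of Lemma \ref{l:local} at every point of a countable dense subset of $X$. For such $f$, an element of the kernel of $\cD$ is smooth in $X$ and vanishes on a dense set, so it is zero. Since $L^2(X)$ embeds compactly in $H^{-1}(X)$, \eqref{coercive} implies \eqref{inj}. The set is therefore dense.

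Assume \eqref{inj}, and apply it to $\partial^\alpha B$. For $|\alpha|\ge1$, the commutator $[\cD,\partial^\alpha]$ maps $H^{|\alpha|-1}(X)$ to $H^{-1}(X)$. By \eqref{DC} and induction on $s$,
\[
\|B\|_{H^s(X)}\le C_s\|\cC B\|_{H^s(X)},\qquad B\in H^s(X;\cS).
\]
We take $B=\gamma'^{-1}-\gamma^{-1}$ and use \eqref{error}. The case $s=0$ gives uniqueness among measurable tensors, and \eqref{apriori} gives \eqref{stab}.
\end{proof}

In particular, $\gamma^{-1}$ is the unique minimizer of the coercive quadratic functional $B\mapsto\sum_{j=1}^4\|\curl(BY_j)+\kappa H_j\|_{L^2(X)}^2$.

\subsection{Uniqueness from three fields}\label{s:three}

With three fields, system \eqref{second} need not be elliptic. We use instead Bony's extension of Holmgren's theorem \cite{Bony}.

Let $F$ be a closed subset of an open set in $\R^3$. Its normal set $N(F)$ consists of the pairs $(x,\pm d\psi(x))$, where $\psi$ is real and $C^2$, $d\psi(x)\ne0$, and $\psi|_F$ has a maximum at $x$. We need two facts.
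\begin{itemize}
\item If a distribution $\phi$ solves a homogeneous system with analytic coefficients and scalar principal symbol $p$, then $p=0$ on $N(\supp\phi)$. This is Holmgren's theorem for determined systems; compare \cite[Theorem 8.6.5]{H83}.
\item The smooth functions that vanish on $N(F)$ are closed under the Poisson bracket $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$; see \cite[Corollary 8.5.10]{H83}.
\end{itemize}
For real $\xi$, put $a=\Re p$, $b=\Im p$ and $c=\{a,b\}=\Im(\partial_\xi\overline p\cdot\partial_xp)$. Define
\[
\Phi(x)=\big(p,\ c,\ \{a,c\},\ \{b,c\}\big)(x,e_3).
\]

\begin{lemma}\label{l:brackets}
Let $\gamma\in\cA$ and $f\in\cF^3$. For almost every $v\in V^3$, the function $\Phi$ associated with the fields $Y_j+v_j$ has no zero in $\overline X$.
\end{lemma}

\begin{proof}
We keep the notation $Y_j$ for the perturbed fields, and set $u_j=e_3\cdot Y_j$ and $w=Q_{123}e_3$.

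The equations $u_1=u_2=u_3=0$ have real rank $6>3$. The equations $\zeta\times Y_j=0$, $j\le3$, with parameters $(x,[\zeta])\in\overline X\times\Cm\mathbb P^2$, have real rank $12>7$. By Lemma \ref{l:sard}, we may restrict to the open set of $(x,v)$ where $u\ne0$ and the fields span at least a plane. At a point $x_0$ in this set, we relabel the fields so that $u_1\ne0$ and $Y_1,Y_2$ are independent. This changes $p$ at most by a sign.

Vary $Y_3$ by $Mx+O(|x|^2)$, where $M$ is traceless, $MY_1=0$, and $MY_2=y$ is arbitrary. Then $Q_{123}(x_0)$ varies by $(Y_1\otimes y)^{sym}$, and $w$ varies by
\[
\tfrac12\big(u_1y+(e_3\cdot y)Y_1\big).
\]
This is an invertible function of $y$. By Lemma \ref{l:sard} we may therefore also assume $w\ne0$. The same variations give real rank $2$ for $p(x_0,e_3)=e_3\cdot w$.

Suppose now that $\Phi(x_0)=0$. Then $\partial_\xi p(x_0,e_3)=2w$ is nonzero and has no third component. Vary $Y_3$ by $Z+O(|x|^{n+1})$, with $Z\in\cZ_n(x_0)$ and $n\in\{2,3\}$. The variation of $p$ is $O(|x|^{n-1})$. For $\xi=e_3$ and $x_3=0$, its leading term is
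\[
g=(u_1Y_2-u_2Y_1)(x_0)\cdot\nabla Z_3\big|_{x_3=0}.
\]
The vector $u_1Y_2-u_2Y_1$ is nonzero and has no third component. Moreover, $Z_3|_{x_3=0}$ can be any homogeneous polynomial $h$ of degree $n$. Indeed, take $Z=\gamma_0\nabla U$, where $U$ is the polynomial solution of $\dv\gamma_0\nabla U=0$ with $U=0$ and $(\gamma_0)_{33}\partial_3U=h$ on $x_3=0$. Hence $g$ can be any complex homogeneous polynomial of degree $n-1$ in $(x_1,x_2)$.

For $n=2$, the value $p(x_0,e_3)$ is unchanged, and the first variation of $c$ is $2\Im(\overline w\cdot\nabla g)$. This is a nonzero functional of $g$. For $n=3$, the values of $p$ and $c$ are unchanged, and the first variations of $\{a,c\}$ and $\{b,c\}$ are
\[
4\Im\big((\Re w\cdot\nabla)(\overline w\cdot\nabla)g\big),\qquad
4\Im\big((\Im w\cdot\nabla)(\overline w\cdot\nabla)g\big).
\]
At least one of these functionals is nonzero. So $\partial_v\Phi$ has real rank at least $2+1+1>3$, and Lemma \ref{l:sard} applies.
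\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $\cU$ be the set of $(\gamma,f)\in\cA\times\cF^3$ for which $B=0$ is the only element of $L^\infty(X;\cS)$ satisfying
\begin{equation}\label{zeroext}
\curl(1_XBY_j)=0\quad\text{in }\R^3,\qquad j=1,2,3.
\end{equation}
If $(\gamma,f)\in\cU$, then $f$ determines $\gamma$. Indeed, suppose that $\gamma'$ gives the same data, and let $B=\gamma'^{-1}-\gamma^{-1}$. Then $BY_j=E_j'-E_j$ is curl-free and has zero tangential trace, which is \eqref{zeroext}.

The set $\cU$ is a $G_\delta$. To see this, let $(g_n)$ be dense in $L^1(X;\cS)$. The complement of $\cU$ is the union over $n$ of the sets of pairs for which \eqref{zeroext} has a solution with
\[
\|B\|_{L^\infty}\le1,\qquad \Big|\int_XB:g_n\,dx\Big|\ge1.
\]
Each of these sets is closed, by weak-$*$ compactness and the continuous dependence of $Y_j$ on $(\gamma,f)$.

Now let $\gamma$ be analytic near $\overline X$. We show that $\{f:(\gamma,f)\in\cU\}$ is dense. First, every solution $E\in C^\infty(\overline X)$ is a limit of solutions defined near $\overline X$. Extend $E$ to $\widetilde E\in C_c^\infty(\Omega)$. Let $\chi_\delta$ equal $1$ near $\overline X$, be supported within distance $\delta$ of $\overline X$, and satisfy $|\partial^\alpha\chi_\delta|\le C_\alpha\delta^{-|\alpha|}$. Since $L\widetilde E$ vanishes to infinite order on $\overline X$, we have $\chi_\delta L\widetilde E\to0$ in $C^\infty$. The fields $\widetilde E-G(\chi_\delta L\widetilde E)$ give the approximation.

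By Lemmas \ref{l:jets} and \ref{l:brackets}, there is thus a dense set of $f$ for which the $Y_j$ are analytic near $\overline X$, the function $\Phi$ has no zero on $\overline X$, and $\det(Y_1,Y_2,Y_3)\not\equiv0$ in $X$. Fix such an $f$, and let $B$ satisfy \eqref{zeroext}. Then $1_XBY_j=\nabla\phi_j$, where $\phi=(\phi_1,\phi_2,\phi_3)$ is Lipschitz, compactly supported and locally constant outside $\overline X$. By Lemma \ref{l:second}, applied to $1_XB$, the function $\phi$ solves the analytic system \eqref{second} in a neighborhood of $\overline X$.

Suppose that $\phi\ne0$, and let $x_0$ maximize $x_3$ on $\supp\phi$. Since $\phi$ is locally constant outside $\overline X$, we have $x_0\in\overline X$. Also $(x_0,e_3)\in N(\supp\phi)$. The two facts recalled above give $\Phi(x_0)=0$, a contradiction. Hence $BY_j=0$ for all $j$. The analytic function $\det(Y_1,Y_2,Y_3)$ is nonzero almost everywhere in $X$, so $B=0$.

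This proves the first assertion. Polynomial tensors are dense in $\cA$, so $\cU$ is a dense $G_\delta$, which is the second. The last assertion follows from the Kuratowski--Ulam theorem.
\end{proof}

\subsection{Optimality of the reconstructions}\label{s:sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) On a small ball where the rank of $(Y_1,Y_2)$ is constant, choose a smooth nonvanishing field $n$ with $n\cdot Y_1=n\cdot Y_2=0$. Let $B=\chi\,n\otimes n$, with $\chi\neq0$ smooth and compactly supported in the ball. For small $t$, the tensor
\[
\gamma_t=(\gamma^{-1}+tB)^{-1}
\]
is admissible, and $\gamma_t^{-1}Y_j=E_j$ for $j=1,2$. It therefore produces the same fields as $\gamma$.

For the other two parts we linearize. Let $B$ be symmetric, let $B$ and $\phi_j$ be smooth on $\overline X$, and put $K_j=BY_j-\nabla\phi_j$. Solve Maxwell's equations for $\gamma_t$ with boundary values $f_j+t\,\nu\times\nabla\phi_j$, and write the derivative of the solution at $t=0$ as $(\dot E_j+\nabla\phi_j,\dot H_j)$. Then
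\[
\curl \dot E_j=-\kappa \dot H_j,\qquad\curl \dot H_j=\gamma \dot E_j-\gamma K_j,\qquad\nu\times \dot E_j=0.
\]
Suppose that \eqref{stab} holds with $H^r$ on the right, where $r\ge1$. Dividing by $t$, letting $t\to0$ and using \eqref{forward}, we obtain
\begin{equation}\label{necessary}
\|B\|_{H^s(X)}\le C\sum_j\|BY_j-\nabla\phi_j\|_{H^{r-1}(X)},
\end{equation}
with $C$ independent of $B$ and $\phi_j$. If the $\phi_j$ are compactly supported in $X$, this argument leaves the boundary conditions unchanged.

(ii) We may assume $1\le r<s+2$. For $w\in C_c^\infty(X)$, take the Hessian $B=\nabla^2w$ and $\phi_j=Y_jw$. Then $K_j=-(DY_j)^T\nabla w$, and \eqref{necessary} gives $\|\nabla^2w\|_{H^s}\le C\|w\|_{H^r}$. This is false for $w=\chi e^{\ii\tau x_1}$ as $\tau\to\infty$.

(iii) Let $x_0\in\overline X$ be a point where $Y_1,Y_2,Y_3$ are independent. Put $\Pi=\R^3$ if $x_0\in X$, and $\Pi=\{y:y\cdot\nu(x_0)<0\}$ if $x_0\in\partial X$. We show that \eqref{stab} fails if there is a vector $\zeta\ne0$ such that
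\begin{equation}\label{bad}
p(x_0,\zeta)=0\quad\text{and}\quad e^{\ii\zeta\cdot y}\text{ is bounded on }\Pi.
\end{equation}

At $x_0$, let $u=(\zeta\cdot Y_k)_k$ and $m=(\zeta\cdot\Lambda_k)_k$. Then $u\ne0$ and $u\cdot m=p(x_0,\zeta)=0$, so $u\times c=-m$ for some $c\in\Cm^3$. This means that the vector fields
\[
U_{ij}=[Y_i,Y_j]+c_jY_i-c_iY_j
\]
satisfy $\zeta\cdot U_{ij}(x_0)=0$. For smooth $w$ supported near $x_0$, define $\phi_j$ and a symmetric $B$ by
\[
\phi_j=Y_jw+c_jw,\qquad Y_i\cdot BY_j=\tfrac12(Y_i\phi_j+Y_j\phi_i).
\]
Then $B-\nabla^2w$ is of first order in $w$, and $Y_i\cdot K_j=-\frac12U_{ij}w$. So \eqref{necessary} with $r=s+2$ gives
\[
\|\nabla^2w\|_{H^s(X)}\le C\Big(\sum_{i,j}\|U_{ij}w\|_{H^{s+1}(X)}+\|w\|_{H^{s+1}(X)}\Big).
\]
Take $w(x)=W((x-x_0)/\delta)$ with $W\in C_c^\infty(\R^3)$, and let $\delta\to0$. We find
\[
\|\nabla^{s+2}W\|_{L^2(\Pi)}\le C\sum_{i,j}\big\|\nabla^{s+1}\big(U_{ij}(x_0)\cdot\nabla W\big)\big\|_{L^2(\Pi)}.
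\]
For $W=\chi(y/R)e^{\ii\zeta\cdot y}$, with $\chi=1$ near $0$, the right side is $O(1/R)$ times the left side. This is a contradiction for large $R$.

It remains to find $\zeta$. Let $x_0\in\partial X$, and let $\xi\ne0$ be a real tangent vector. The quadratic form $p(x_0,\cdot)$ has a nontrivial zero in the complex span of $\xi$ and $\nu$. We can take this zero to be $\nu$ or $\xi+z\nu$, and either it or its negative satisfies \eqref{bad}. This proves the first assertion. The set of triples concerned is open, and it is dense by Lemma \ref{l:jets}.

Finally, let $x_0\in X$. By Lemmas \ref{l:jets} and \ref{l:rank}, some triple has $Y_j(x_0)=e_j$ and $p(x_0,\xi)=\xi_3(\xi_1+\ii\xi_2)$. The map $(\xi_1,\xi_2)\mapsto p(x_0,(\xi_1,\xi_2,1))$ from $\R^2$ to $\Cm$ has a nondegenerate zero, which persists for all nearby triples. Thus \eqref{bad} holds with real $\zeta$ on an open set of triples. In this case the $\phi_j$ are compactly supported in $X$, so the boundary conditions are unchanged.
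\end{proof}

\end{document}
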